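\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Stab}{\mathrm{Stab}}

\begin{document}

\title[Minimal bases and proper actions]{Minimal bases and proper actions for free products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20E36 (20E08, 20J05)}
\keywords{automorphism groups, free products, proper actions}

\begin{abstract}
Let $G$ be a free product of finite groups. Chen, Glover and Jensen proved that the pointed McCullough--Miller space $L(G)$ classifies proper actions of the group of automorphisms preserving each factor up to conjugacy. We give a short, self-contained proof, which applies to all of $\Aut(G)$. One exchange argument shows that the bases minimizing a positively weighted sum of lengths all belong to a single vertex of $L(G)$. Existence of fixed points and contractibility of fixed sets then follow because the weights form a convex set.
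\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a discrete group $\Lambda$, an $\underline{E}\Lambda$-space is a $\Lambda$-CW complex in which every finite subgroup has a contractible fixed set and no infinite subgroup fixes a point. Contractible spaces are understood to be nonempty.

Let $G=G_1\ast\cdots\ast G_n$, where the $G_i$ are nontrivial finite groups, and let $\Sigma\Aut_1(G)$ consist of the automorphisms sending each $G_i$ to a conjugate of itself. Chen, Glover and Jensen \cite{cgj} showed that a pointed version $L(G)$ of the complex of McCullough and Miller \cite{mm} is an $\underline{E}\Sigma\Aut_1(G)$-space, and they conjectured the same for the full automorphism group. We prove both statements at once.

\begin{thm}\label{thm:main}
The groups $\Sigma\Aut_1(G)$ and $\Aut(G)$ act on $L(G)$ with finite stabilizers and finite quotient. For every finite subgroup $F$ of $\Aut(G)$, the fixed point subcomplex $L(G)^F$ is contractible. In particular, $L(G)$ is contractible, and it is both an $\underline{E}\Sigma\Aut_1(G)$-space and an $\underline{E}\Aut(G)$-space.
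\end{thm}

The proof constructs an equivariant map from a convex cone of weights onto the vertices of $L(G)$. It uses the elementary facts about free products recalled in section~\ref{prelim}, the decomposition of a finite graph into blocks, and Whitehead's theorem on CW complexes. It needs no peak reduction, folding paths or realization theorem, and it never describes the fixed vertices. All that we do with $F$ is average over it.

Here is how this compares with earlier work. In \cite{mm} McCullough and Miller prove contractibility by peak reduction, attaching stars one at a time. In \cite{cgj} that argument is adapted to lexicographic norms like those of Krsti\'c and Vogtmann \cite{kv}, and combined with a fixed point theorem of Bridson and Miller and a classification of the reduced fixed vertices. A second approach, based on Skora's deformation of morphisms between trees, was developed by White \cite{w}, Clay \cite{c}, and Guirardel and Levitt \cite{gl1,gl2}. It shows that fixed sets of finitely generated groups in irreducible deformation spaces are empty or contractible \cite[Theorem 8.3]{gl2}. Hensel and Kielak \cite{hk} supply fixed points for free products, using a relative form of Stallings' theorem on ends. We expect that Theorem~\ref{thm:main} can also be extracted from these results, so the novelty we claim is in the proof. In \cite{hop} Hensel, Osajda and Przytycki treat $\Out(F_n)$ by surgery and dismantlability.

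Several ideas below are borrowed. Kerckhoff \cite{k} found fixed points by minimizing an invariant sum of lengths, and Hamenst\"adt \cite{h} studied minima of such sums in outer space. Cutting up a cone according to sets of minimizers goes back to Voronoi \cite{v}. Our main step, Lemma~\ref{lem:exchange}, is modelled on the exchange of a smallest disc between least area spheres, as in Meeks and Yau \cite{my} and Jaco and Rubinstein \cite{jr}; see \cite{pyzc} for a recent use of area exchange in a contractibility proof. Encoding a labelled tree by its neighboring labels is the hypertree viewpoint of McCammond and Meier \cite{mcm}.

Section~\ref{prelim} defines $L(G)$ and describes its vertices as graphs on a common vertex set. Section~\ref{stabilizers} deals with stabilizers and the quotient, and section~\ref{norms} introduces the weights. In section~\ref{reductivity} we show that the minimal bases for a weight determine a vertex, and in section~\ref{contractible} we contract the fixed point subcomplexes.

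\section{Preliminaries}\label{prelim}

Let $X$ be the set of all conjugates of the $G_i$. We use the following standard facts (see \cite[Chapter I]{s}). The members of $X$ are the maximal finite subgroups of $G$, each is its own normalizer, distinct members intersect trivially, and distinct $G_i$ are not conjugate.

Put $\Omega=G\sqcup X$, and write $*$ for the identity of $G$ viewed as a point of $\Omega$. Let $G$ act on $\Omega$ by left multiplication on $G$ and by conjugation on $X$, and denote this action by $g\cdot a$. The stabilizer $G_x$ of $x\in X$ is the subgroup $x$ itself, so $G$ acts freely on ordered pairs of distinct points. The group $\Aut(G)$ also acts on $\Omega$, fixing $*$, and $\phi(g\cdot a)=\phi(g)\cdot\phi(a)$.

A \emph{basis} is a set $\cH=\{H_1,\ldots,H_n\}$ with $H_i$ conjugate to $G_i$ and $G=H_1\ast\cdots\ast H_n$. Set $\cH^*=\cH\cup\{*\}\subseteq\Omega$. Every basis is the image of $\cG=\{G_1,\ldots,G_n\}$ under an element of $\Sigma\Aut_1(G)$. If we fix $i$ and conjugate each $H_j$ by some $h_j\in H_i$, we obtain another basis, the image of $\cH$ under a \emph{symmetric Whitehead automorphism}.

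A \emph{pointed tree} on $\cH$ is a finite tree $A$ in which every edge joins a labelled vertex to an unlabelled one, the labelled vertices are the points of $\cH^*$, the unlabelled vertices have valence at least two, and $*$ has valence one. The \emph{petals} at $H_i$ are the sets of labels of the components of $A-\{H_i\}$. The folding order is given by $A\le A'$ if, at each $H_i$, every petal of $A$ is a union of petals of $A'$. Call two labels \emph{neighbors} if they are at distance two, that is, if no third label separates them. Any two labels in a petal are joined by a chain of neighbors in that petal. Hence $A\le A'$ if and only if neighbors in $A'$ are always neighbors in $A$.

A \emph{move} on $(\cH,A)$ takes a petal at some $H_i$ not containing $*$, and conjugates all its members by one element of $H_i$. This gives a new basis and a relabelled tree. The vertices of $L(G)$ are the classes $[\cH,A]$ of pairs under sequences of moves. They are ordered by $[\cH,A]\le[\cH,A']$ for $A\le A'$, and $L(G)$ is the realization of this poset, with the evident action of $\Aut(G)$. This is the space of \cite{cgj}. The definition there uses products of Whitehead automorphisms carried by $(\cH,A)$. These have the same effect as sequences of moves, since if $\sigma$ is carried by $(\cH,A)$ then $\rho\sigma\rho^{-1}$ is carried by $\rho(\cH,A)$. We write $\cB(v)$ for the set of bases occurring in representatives of the vertex $v$.

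The Bass--Serre tree $T_\cH$ of a basis has vertex set $\Omega$ and edges $\{g,g\cdot H_i\}$ for $g\in G$ and $1\le i\le n$. The \emph{$\cH$-branches} at $x\in X$ are the vertex sets of the components of $T_\cH-\{x\}$. The group $G_x$ permutes them simply transitively. So each branch is a \emph{transversal at $x$}, meaning a subset of $\Omega-\{x\}$ that contains exactly one point of each $G_x$-orbit in $\Omega-\{x\}$. For $a,b\in\Omega$, let $I_\cH(a,b)$ be the finite set of points of $X$ lying strictly between $a$ and $b$ in $T_\cH$. For example, $|I_\cH(*,g)|$ is the length $|g|_\cH$ of the normal form of $g$ in the basis $\cH$.

Let $\Gamma(\cH)$ be the graph on $\Omega$ in which distinct points $a,b$ are adjacent when $I_\cH(a,b)=\emptyset$. Equivalently, they lie in a common translate $g\cdot\cH^*$. Different translates share at most one point. A path in $\Gamma(\cH)$ from $a$ to $b$ must visit every point of $I_\cH(a,b)$. This has two consequences in $\Gamma(\cH)$.
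\begin{enumerate}
\item[(a)] Any two vertices of an embedded cycle are adjacent.
\item[(b)] An embedded path with both ends in $g\cdot\cH^*$ stays in $g\cdot\cH^*$, since it could only return through the point by which it left. In particular, every complete subgraph lies in one translate of $\cH^*$.
\end{enumerate}
For a nonempty set $M$ of bases, put $\Gamma(M)=\bigcap_{\cH\in M}\Gamma(\cH)$.

For a vertex $v=[\cH,A]$, let $\Gamma(v)$ be the graph on $\Omega$ whose edges are the $G$-translates of the pairs of neighbors in $A$. A move by $h\in H_i$ either leaves the labels around an unlabelled vertex alone or translates them all by $h$, because $h\cdot H_i=H_i$. So $\Gamma(v)$ depends only on $v$.

\begin{lem}\label{lem:graphs}
Let $u,v$ be vertices of $L(G)$ and let $\cK$ be a basis.
\begin{enumerate}
\item $\cK\in\cB(v)$ if and only if $\Gamma(v)\subseteq\Gamma(\cK)$.
\item $\Gamma(v)=\Gamma(\cB(v))$.
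\item The conditions $u\le v$, $\Gamma(u)\supseteq\Gamma(v)$ and $\cB(u)\subseteq\cB(v)$ are equivalent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The forward implication is clear. Conversely, suppose $\Gamma(v)\subseteq\Gamma(\cK)$ and write $v=[\cH,A]$. We move all labels into $\cK^*$, treating the unlabelled vertices $e$ of $A$ in order of distance from $*$. By (b), the labels around $e$ lie in some $g\cdot\cK^*$. If $*$ is among them, then $g=1$. Otherwise the one nearest to $*$ has already been made equal to some $K_i$. Then $g\cdot K_i=K_i$, so $g\in K_i$. Conjugate by $g^{-1}$ the petal at $K_i$ in the direction of $e$. This puts the labels around $e$ into $\cK^*$ and does not disturb those treated earlier.

(2) Write $v=[\cH,A]$. By (1) and $G$-invariance, it suffices to show that two labels $a,b$ which are not neighbors in $A$ are nonadjacent in $\Gamma(\cK)$ for some $\cK\in\cB(v)$. They lie in different petals at some $H_i$, and we may assume that the petal of $b$ does not contain $*$. Conjugate it by an element $h\ne1$ of $H_i$ to obtain $\cK$. Then $a$ and $h\cdot b$ lie in the same $\cK$-branch at $H_i$, so $a$ and $b$ do not.

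(3) The last two conditions are equivalent by (1) and (2), and the first implies the second. Suppose $\Gamma(u)\supseteq\Gamma(v)$ and $u=[\cH,A]$. By (1) we can write $v=[\cH,A']$. Restricting both graphs to $\cH^*$ shows that neighbors in $A'$ are neighbors in $A$. So $A\le A'$.
\end{proof}

\begin{lem}\label{lem:least}
If $M$ is a nonempty set of bases and $\Gamma(M)$ is connected, then there is a least vertex $u$ of $L(G)$ with $M\subseteq\cB(u)$.
\end{lem}

\begin{proof}
Fix $\cH\in M$ and let $\Theta$ be the subgraph of $\Gamma(M)$ induced on $\cH^*$. Then $\Gamma(M)$ is the union of the translates of $\Theta$, and $\Theta$ is connected by (b). Property (a) passes to intersections, so the blocks of $\Theta$ (its maximal connected subgraphs without a cut vertex) are complete graphs. Take one unlabelled vertex for each block and join it to the vertices of that block. These new edges form a tree $A$ whose pairs of neighbors are the edges of $\Theta$.

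Two points adjacent to $*$ in $\Theta$ lie in $\cK^*$ for every $\cK\in M$, so they are adjacent to each other. Thus $*$ lies in only one block, and $A$ is a pointed tree. The vertex $u=[\cH,A]$ has $\Gamma(u)=\Gamma(M)$. By Lemma~\ref{lem:graphs}, a vertex $v$ satisfies $M\subseteq\cB(v)$ exactly when $\Gamma(v)\subseteq\Gamma(u)$, that is, when $u\le v$.
\end{proof}

\section{Stabilizers}\label{stabilizers}

Since $\Aut(G)$ preserves the order on vertices, an automorphism preserving a simplex of $L(G)$ fixes it pointwise. Thus $L(G)^F$ is the full subcomplex on the vertices fixed by $F$, and every point stabilizer lies in the stabilizer $\Stab(v)\le\Aut(G)$ of a vertex.

\begin{prop}\label{prop:stab}
Each $\Stab(v)$ is finite and acts transitively on $\cB(v)$. There are finitely many $\Sigma\Aut_1(G)$-orbits of simplices in $L(G)$.
\end{prop}

\begin{proof}
Let $v=[\cH,A]$. The set $\cH^*$ lies in one component of $\Gamma(v)$. This component is preserved by each $H_i$, hence by $G$, so $\Gamma(v)$ is connected. It is locally finite, because $G$ acts with finite stabilizers and finitely many orbits of edges. The group $\Stab(v)$ acts on $\Gamma(v)$ fixing $*$, so its orbits on $G$ are finite. As $G$ is finitely generated, $\Stab(v)$ is finite.

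If moves take $(\cH,A)$ to $(\cK,A')$, then so does any automorphism sending each $H_i$ to $K_i$. This proves transitivity.

By Lemma~\ref{lem:graphs}(3), the vertices of a simplex have a basis in common, which $\Sigma\Aut_1(G)$ can move to $\cG$. There are only finitely many pointed trees on $\cG$.
\end{proof}

\section{Weighted norms}\label{norms}

A \emph{weight} is a $G$-invariant, strictly positive real function $\mu$ on ordered pairs of distinct points of $\Omega$ such that the \emph{norm}
$$\|\cH\|_\mu=\sum_{(a,b)}\mu(a,b)\,|I_\cH(a,b)|$$
is finite for every basis $\cH$. The sum has one term for each $G$-orbit of pairs. To see that weights exist, enumerate the bases and the orbits, and make $\mu$ so small on the $m$th orbit that it contributes at most $2^{-m}$ to the norm of each of the first $m$ bases.

The weights form a convex cone on which $\Aut(G)$ acts linearly, with $\|\phi\cH\|_{\phi\mu}=\|\cH\|_\mu$. By averaging, every finite subgroup of $\Aut(G)$ fixes a weight.

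\begin{lem}\label{lem:proper}
For each weight $\mu$ and real number $r$, only finitely many bases satisfy $\|\cH\|_\mu\le r$. Hence the set $M(\mu)$ of bases of minimal norm is finite and nonempty.
\end{lem}

\begin{proof}
Suppose $\|\cH\|_\mu\le r$, and choose $\phi\in\Aut(G)$ with $\phi\cH=\cG$. For $g\ne1$ we have $|\phi(g)|_\cG=|g|_\cH\le r/\mu(*,g)$. Applying this to a finite generating set leaves finitely many possibilities for $\phi$.
\end{proof}

\begin{lem}\label{lem:vertexweight}
For each vertex $v$ there is a $\Stab(v)$-invariant weight $\mu_v$ with $M(\mu_v)=\cB(v)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:stab} there is a $\Stab(v)$-invariant weight, and it gives all bases in $\cB(v)$ the same norm. Rescale it so that this norm is less than $1$, and then add $1$ on the finitely many orbits of pairs adjacent in $\Gamma(v)$. By Lemma~\ref{lem:graphs}(1), the addition leaves the norms of the bases in $\cB(v)$ unchanged and increases every other norm by at least $1$.
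\end{proof}

\section{Reductivity lemmas}\label{reductivity}

For distinct $x,y\in X$, the \emph{shadow} $S_\cH(x|y)$ is the complement in $\Omega$ of the $\cH$-branch at $x$ containing $y$. It consists of $x$ and everything behind $x$ as seen from $y$, and it is the vertex set of a subtree of $T_\cH$.

The \emph{$\cH$-pieces} at $x$ are the singletons $\{g\}$ with $g$ adjacent to $x$ in $T_\cH$, together with the shadows $S_\cH(x'|x)$ with $x'$ at distance two from $x$. They partition $\Omega-\{x\}$, and each lies in one branch at $x$. Our first lemma says that a Whitehead automorphism can regroup the pieces into branches in any equivariant way.

\begin{lem}\label{lem:regroup}
Let $B$ be a transversal at $x\in X$ which is a union of $\cH$-pieces at $x$. Then there is a basis $\cH'$ which has $B$ as a branch at $x$, and which has the same branches as $\cH$ at every point of $X-G\cdot x$.
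\end{lem}

\begin{proof}
After translating, we may assume that $x=H_i$ and $*\in B$. Then
$$B=\{*\}\cup\bigcup_{j\ne i}S_\cH(h_j\cdot H_j\,|\,x)$$
for some $h_j\in H_i$. Let $\cH'$ consist of $H_i$ and the $h_j\cdot H_j$. The edges $\{g,g\cdot x\}$ belong to both trees. The ends of any other edge $\{g,g\cdot H_j\}$ of $T_\cH$ are joined in $T_{\cH'}$ by the walk
$$g,\quad g\cdot x,\quad gh_j^{-1},\quad g\cdot H_j,$$
whose only interior point in $X$ is $g\cdot x$. So each $\cH$-branch at a point of $X-G\cdot x$ lies in an $\cH'$-branch at that point.

Likewise each shadow $S_\cH(h_j\cdot H_j|x)$ lies in one $\cH'$-branch at $x$, since the group elements $g$ in it satisfy $g\cdot x\ne x$. As $*$ is adjacent to every $h_j\cdot H_j$ in $T_{\cH'}$, all of $B$ lies in one $\cH'$-branch at $x$. Finally, a transversal contained in a branch must equal that branch.
\end{proof}

A \emph{crossing} of the bases $\cH$ and $\cK$ is a pair $(x,y)$ of distinct points of $X$ such that $S_\cH(x|y)$ meets $S_\cK(y|x)$. Equivalently, $S_\cH(x|y)$ meets at least two $\cK$-branches at $y$.

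\begin{lem}\label{lem:exchange}
If $\mu$ is a weight and $\cH,\cK\in M(\mu)$, then $\cH$ and $\cK$ have no crossing.
\end{lem}

\begin{proof}
Call $(a,x,b)$ an \emph{$\cH$-triple} if $x\in I_\cH(a,b)$, and give it weight $\mu(a,b)$. Since $G$ acts freely on pairs, $\|\cH\|_\mu$ is the total weight of a set of representatives for the $G$-orbits of $\cH$-triples.

For a crossing $(x,y)$, put $P=S_\cH(x|y)$ and $Q=S_\cK(y|x)$, and define
\begin{align*}
\alpha(x,y)&=\text{the total weight of the $\cK$-triples $(a,y,b)$ with $a,b\in P$},\\
\beta(x,y)&=\text{the total weight of the $\cH$-triples $(a,x,b)$ with $a,b\in Q$}.
\end{align*}
The set $Q$ spans a subtree of $T_\cK$ missing $x$, so it contains at most one point of each $G_x$-orbit. The triples counted by $\beta$ therefore lie in distinct $G$-orbits, and $\beta$ is finite. By symmetry, so is $\alpha$.

There are only finitely many $G$-orbits of crossings. Indeed, $P$ spans a subtree of $T_\cH$ which misses $y$ and meets two $\cK$-branches at $y$, so it contains an edge $\{a,b\}$ with $y\in I_\cK(a,b)$. Up to translation there are finitely many choices for this edge, then finitely many for $y$, and then finitely many for $x$, which lies on the segment from $y$ to $a$ in $T_\cH$.

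Suppose there is a crossing, and choose one minimizing $\min(\alpha,\beta)$. Interchanging $(\cH,x)$ and $(\cK,y)$ if necessary, assume $\alpha(x,y)\le\beta(x,y)$. Put $D=P\cap Q$ and choose $z\in D$. Note that $x,y\notin D$, and that $(x,y,z)$ is one of the triples counted by $\alpha(x,y)$.

We claim that $D$ is a union of $\cH$-pieces at $x$. Since $P-\{x\}$ is such a union, the alternative is that some piece $P'=S_\cH(x'|x)\subseteq P-\{x\}$ meets both $Q$ and its complement. Now $x$ lies between $x'$ and $y$ in $T_\cH$, so $P'=S_\cH(x'|y)$. Thus $(x',y)$ is a crossing, and $\alpha(x',y)\le\alpha(x,y)-\mu(x,z)$. This contradicts our choice and proves the claim.

Let $C=\Omega-P$, the $\cH$-branch at $x$ containing $y$, and set
$$B=(C-G_x\cdot D)\cup D.$$
Because $D\subseteq Q$ and $Q$ contains at most one point of each $G_x$-orbit, $B$ is a transversal at $x$ and $Q\subseteq B$. By the claim, $B$ is a union of pieces. Let $\cH'$ be the basis given by Lemma~\ref{lem:regroup}. To compare the norms of $\cH$ and $\cH'$ we need only consider orbits of triples with middle point $x$.

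Since $Q\subseteq B$, none of the triples counted by $\beta(x,y)$ is an $\cH'$-triple. So we lose orbits of total weight at least $\beta(x,y)$.

Now let $(a,x,b)$ be an $\cH'$-triple which is not an $\cH$-triple. The two partitions into branches at $x$ agree outside $G_x\cdot D$. So after translating by $G_x$, one of $a,b$ lies in $D$. The other lies in the same $\cH$-branch, hence in $P-\{x\}$. It lies in a different $\cH'$-branch, hence outside $B$ and so outside $Q$. Therefore $(a,y,b)$ is counted by $\alpha(x,y)$, and it is not $(x,y,z)$. So we gain orbits of total weight at most $\alpha(x,y)-\mu(x,z)$. Altogether,
$$\|\cH'\|_\mu\le\|\cH\|_\mu-\beta(x,y)+\alpha(x,y)-\mu(x,z)<\|\cH\|_\mu,$$
which contradicts $\cH\in M(\mu)$.
\end{proof}

\begin{prop}\label{prop:center}
For every weight $\mu$ there is a least vertex $c(\mu)$ of $L(G)$ with $M(\mu)\subseteq\cB(c(\mu))$.
\end{prop}

\begin{proof}
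By Lemma~\ref{lem:least} it suffices to join any two points $a\ne b$ by a path in $\Gamma(M(\mu))$. We induct on the size of the finite set
$$I(a,b)=\bigcup_{\cH\in M(\mu)}I_\cH(a,b).$$
If it is empty, then $a$ and $b$ are adjacent. Otherwise choose $\cH\in M(\mu)$ and $x\in I_\cH(a,b)$.

Suppose $y\in I_\cK(a,x)$ with $\cK\in M(\mu)$. Then $a\in S_\cK(y|x)$, while at least one of $a,b$ lies in $S_\cH(x|y)$. These shadows are disjoint by Lemma~\ref{lem:exchange}. Hence $b\notin S_\cK(y|x)$, and so $y\in I_\cK(a,b)$. This shows that $I(a,x)\subseteq I(a,b)-\{x\}$, and the same holds for $I(x,b)$. By induction, both $a$ and $b$ can be joined to $x$.
\end{proof}

\section{Contractibility of fixed point subspaces}\label{contractible}

The map $c$ is $\Aut(G)$-equivariant by construction. Its definition and Lemma~\ref{lem:graphs}(3) give two further properties.
\begin{enumerate}
\item[(i)] If $M(\mu)\subseteq M(\nu)$, then $c(\mu)\le c(\nu)$.
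\item[(ii)] If $M(\mu)=\cB(v)$, then $c(\mu)=v$.
\end{enumerate}
Together with Proposition~\ref{prop:stab}, the next result completes the proof of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:fixed}
If $F$ is a finite subgroup of $\Aut(G)$, then $L(G)^F$ is contractible.
\end{thm}

\begin{proof}
There are $F$-invariant weights, and $c$ takes them to vertices fixed by $F$. So $L(G)^F$ is nonempty. By Whitehead's theorem, it is enough to show that the inclusion of each nonempty finite subcomplex $Y$ into $L(G)^F$ is null-homotopic.

Let $V$ be the vertex set of $Y$, and regard $Y$ as a subcomplex of the full simplex $\Delta$ on $V$. To a point $t\in\Delta$ with barycentric coordinates $t_v$, assign the weight
$$\mu_t=\sum_{v\in V}t_v\mu_v,$$
where $\mu_v$ comes from Lemma~\ref{lem:vertexweight}. It is $F$-invariant, so $c(\mu_t)\in L(G)^F$.

If $\cH\in M(\mu_t)$, then $\|\cH\|_{\mu_v}\le\|\cG\|_{\mu_v}$ for at least one $v\in V$. By Lemma~\ref{lem:proper}, only finitely many bases occur in the sets $M(\mu_t)$ as $t$ ranges over $\Delta$. Their norms are affine functions of $t$. Cut $\Delta$ into convex cells along the hyperplanes where two distinct such functions agree. Then $M(\mu_t)$ is constant on each open cell, and can only grow on passing to a face. By (i), sending the barycenter $t$ of each cell to $c(\mu_t)$ defines a map
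$$f\colon\Delta\to L(G)^F$$
which is simplicial on the barycentric subdivision of this cell structure.

Suppose $t$ lies in the interior of a simplex $v_0<\cdots<v_k$ of $Y$. Each $\mu_{v_i}$-norm is minimized exactly on $\cB(v_i)$, and $\cB(v_0)\subseteq\cdots\subseteq\cB(v_k)$. Hence $M(\mu_t)=\cB(v_0)$, and $c(\mu_t)=v_0$ by (ii). It follows that $f$ maps each closed simplex of $Y$ into itself, so the inclusion of $Y$ is homotopic to $f|_Y$ along straight lines. Since $f|_Y$ extends over $\Delta$, it is null-homotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cgj} Y. Chen, H. H. Glover and C. A. Jensen, \emph{On automorphism groups of free products of finite groups, I: Proper actions}, arXiv:math/0301071.

\bibitem{c} M. Clay, \emph{Contractibility of deformation spaces of $G$-trees}, Algebr. Geom. Topol. 5 (2005), 1481--1503.

\bibitem{gl1} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007), 695--714.

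\bibitem{gl2} V. Guirardel and G. Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. 1 (2007), 135--181.

\bibitem{h} U. Hamenst\"adt, \emph{Lines of minima in outer space}, arXiv:0911.3620.

\bibitem{hk} S. Hensel and D. Kielak, \emph{Nielsen realisation by gluing: limit groups and free products}, arXiv:1601.02187.

\bibitem{hop} S. Hensel, D. Osajda and P. Przytycki, \emph{Realisation and dismantlability}, Geom. Topol. 18 (2014), 2079--2126.

\bibitem{jr} W. Jaco and J. H. Rubinstein, \emph{PL minimal surfaces in $3$-manifolds}, J. Differential Geom. 27 (1988), 493--524.

\bibitem{k} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983), 235--265.

\bibitem{kv} S. Krsti\'c and K. Vogtmann, \emph{Equivariant outer space and automorphisms of free-by-finite groups}, Comment. Math. Helv. 68 (1993), 216--262.

\bibitem{mcm} J. McCammond and J. Meier, \emph{The hypertree poset and the $\ell^2$-Betti numbers of the motion group of the trivial link}, Math. Ann. 328 (2004), 633--652.

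\bibitem{mm} D. McCullough and A. Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. 122 (1996), no. 582.

\bibitem{my} W. H. Meeks III and S.-T. Yau, \emph{Topology of three-dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980), 441--484.

\bibitem{pyzc} G. Pan, C. You, J. Zhou and Y. Chen, \emph{Exchange complexes and contractibility of the complex of incompressible Seifert surfaces}, arXiv:2609.09224.

\bibitem{s} J.-P. Serre, \emph{Trees}, Springer-Verlag, 1980.

\bibitem{v} G. Voronoi, \emph{Sur quelques propri\'et\'es des formes quadratiques positives parfaites}, J. Reine Angew. Math. 133 (1908), 97--178.

\bibitem{w} T. White, \emph{Fixed points of finite groups of free group automorphisms}, Proc. Amer. Math. Soc. 118 (1993), 681--688.

\end{thebibliography}

\end{document}
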